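\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sha}{\mathcal{A}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shr}{\mathcal{R}}
\newcommand{\sht}{\mathcal{T}}
\newcommand{\shw}{\mathcal{W}}
\newcommand{\stka}{\mathfrak{A}}
\newcommand{\stkw}{\mathfrak{W}}
\newcommand{\shhom}{\mathcal{H}om}
\newcommand{\shend}{\mathcal{E}nd}
\newcommand{\gr}{\mathop{\mathcal{G}r}\nolimits}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\WKB}{WKB}

\begin{document}

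\title[Classification of WKB-algebroids]{An elementary proof of the
classification of WKB-algebroids on complex symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Polesello's theorem that $H^2(X;k^*_X)$ classifies
the WKB-algebroids on a complex symplectic manifold $X$, growth conditions
included. The analysis comes down to one inequality, which is checked on
monomials, and the class of an algebroid is read off as an ordinary \v Cech
cocycle.

\medskip\noindent
{\bf Mathematics Subject Classification}: 53D55, 35A27, 18F20
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex symplectic manifold. Each Darboux chart of $X$ is
quantized by the ring $\shw$ of WKB operators. These are series in a central
parameter $\tau^{-1}$ whose coefficients are holomorphic and grow at most
factorially, and those with constant coefficients form a field $k$. The local
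rings need not glue to a sheaf, but they do glue to an algebroid $\stkw_X$
(see \cite{K,PS,DP}). This comes with a filtration, a trivialization of its
graded stack and an anti-involution. A WKB-algebroid is a stack carrying the
same three structures and locally equivalent to $\stkw_X$.

Polesello \cite[Theorem 5.1]{P} showed that the equivalence classes of
WKB-algebroids are in bijection with $H^2(X;k^*_X)$, where $k^*$ is the group
of those $s=1+a_1\tau^{-1}+\cdots$ in $k$ with $s(\tau)s(-\tau)=1$. His proof
uses cohomology with values in a stack of 2-groups, and crossed modules, to
reduce the problem to the fact that the automorphisms of $\shw$ are locally
conjugations by unitary operators. For this fact he refers to \cite{PS}, where
it rests on two results of microlocal analysis (see \cite[\S5]{PS}): the theorem
that a quantized contact transformation above the identity is locally inner,
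and the preparation theorem for microdifferential operators of \cite{SKK},
which supplies square roots.

Our aim is to prove the same theorem without any of these tools. Locally, a
single weighted $\ell^1$ inequality gives square roots as binomial series, and
the conjugating operator as a geometric series. Globally, we show that any
WKB-algebroid arises from $\stkw_X$ by multiplying the composition law by a
scalar 2-cocycle. We take for granted only the objects needed to state the
theorem, namely the ring $\shw$ with its adjoint and the algebroid $\stkw_X$,
together with the language of stacks and abelian \v Cech cohomology.

Several of the ingredients are borrowed. Our norm is a variant of that of
Boutet de Monvel and Kr\'ee \cite{BK}, and a product estimate with a loss on
one factor only is found in \cite[Proposition A.1]{D}. Garay \cite{G}
integrates Heisenberg equations with the same growth conditions by majorant
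series. Solving a flat connection by iterating the radial homotopy is
Fedosov's method \cite{F}, and normalizing by the adjoint is Kashiwara's
\cite{K}. The hermitian objects of Section~\ref{se:algebroids} are those of
\cite{QSS}. The cocycle and the twisted product of Section~\ref{se:class}
follow the pattern of \cite{DD,RT} for $C^*$-algebras. For the classification
without growth conditions, by means of 2-gerbes, see Bressler and Rojas
\cite{BR}.

Section~\ref{se:algebras} contains all the analysis. In
Section~\ref{se:algebroids} we define WKB-algebroids and describe them by their
sheaves of morphisms, and in Section~\ref{se:class} we classify them.
Manifolds are paracompact, as usual.

\section{WKB-algebras}\label{se:algebras}

After fixing notation, which agrees with that of \cite{PS,P}, we estimate the
product of two WKB operators and use the estimate to determine the
automorphisms of a WKB-algebra.

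\medskip

Put $\hbar=\tau^{-1}$ and let $z=(z_1,\dots,z_{2n})=(x;u)$ be the coordinates
on $T^*\C^n$. A section of $\shw(0)$ is a series
$P=\sum_{m\geq0}p_m(z)\hbar^m$ with holomorphic coefficients, satisfying
$\sup_K|p_m|\leq C_K^{m+1}m!$ on each compact set $K$. The sheaf $\shw$ is the
union of the $\shw(m)=\tau^m\shw(0)$, and the symbol map
$\sigma_m\colon\shw(m)\to\sho\tau^m$ picks out the term in $\tau^m$. The
product and the adjoint are
\[
PQ=\sum_{\alpha\in\N^n}\frac{\hbar^{|\alpha|}}{\alpha!}\,
\partial_u^\alpha P\cdot\partial_x^\alpha Q,
\qquad
P^*=\sum_{\alpha\in\N^n}\frac{\hbar^{|\alpha|}}{\alpha!}\,
(\partial_u^\alpha\partial_x^\alpha P)(z,-\hbar),
\]
where the dot denotes the commutative product of series. Both formulas are
invariant under translation in $z$. The adjoint is an anti-involution which
fixes the $z_a$ and sends $\hbar$ to $-\hbar$. (The twist by half-forms used in
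\cite{P} is trivialized here by $dx$.)

Setting $y=(u;-x)$ and $\partial_a=\partial/\partial z_a$, we have
\begin{equation}\label{eq:comm}
[y_a,P]=\hbar\,\partial_aP\qquad(a=1,\dots,2n).
\end{equation}
So a germ commuting with all the $y_a$ lies in the field $k$ of operators
independent of $z$, and $k$ is the center of $\shw$. We call $P\in\shw(0)$
\emph{unitary} if $\sigma_0(P)=1$ and $P^*=P^{-1}$. The unitary elements of $k$
form the group $k^*$.

Let $W$ be the stalk of $\shw(0)$ at the origin, viewed inside
$\C[\![x,u,\hbar]\!]$ by Taylor expansion. For a formal series
$P=\sum p_{m\alpha\beta}\,\hbar^mx^\alpha u^\beta$ and $r>0$, set
\[
\|P\|_r=\sum_{m,\alpha,\beta}|p_{m\alpha\beta}|\,
\frac{|\alpha|!}{(m+|\alpha|)!}\,r^{2m+|\alpha|+|\beta|}.
\]
The series with $\|P\|_r<\infty$ form a Banach space. By Cauchy's inequalities,
$P$ lies in $W$ exactly when
$|p_{m\alpha\beta}|\leq C^{1+m+|\alpha|+|\beta|}m!$ for some $C$. Since
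\begin{equation}\label{eq:binom}
\frac{2^{-m-|\alpha|}}{m!}\leq\frac{|\alpha|!}{(m+|\alpha|)!}\leq\frac1{m!},
\end{equation}
this holds if and only if $\|P\|_r<\infty$ for some $r$. In that case
$\|P\|_r$ tends to $|p_{000}|$ as $r\to0$.

\begin{lemma}\label{le:norm}
For $B,P\in W$ one has $\|z_a\cdot P\|_r\leq r\|P\|_r$ and
\[
\|BP\|_r\leq\|B\|_{2r}\,\|P\|_r.
\]
\end{lemma}

\begin{proof}
The maps sending $P$ to $x_i\cdot P$, $u_i\cdot P$, $\hbar\partial_{x_i}P$ and
$\hbar^jP$ multiply the norm of the monomial $\hbar^mx^\alpha u^\beta$ by
\[
r\,\frac{|\alpha|+1}{m+|\alpha|+1},\qquad r,\qquad
r\,\frac{\alpha_i}{|\alpha|},\qquad
r^{2j}\frac{(m+|\alpha|)!}{(m+|\alpha|+j)!}
\]
respectively, the third factor being $0$ if $\alpha=0$. Hence their operator
norms are at most $r$, $r$, $r$ and $r^{2j}/j!$. Now $x_iP=x_i\cdot P$ and
$u_iP=u_i\cdot P+\hbar\partial_{x_i}P$. For $B=\hbar^jx^\gamma u^\delta$ this
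gives
\[
\|BP\|_r\leq\frac{r^{2j+|\gamma|}(2r)^{|\delta|}}{j!}\,\|P\|_r
\leq\|B\|_{2r}\|P\|_r,
\]
by \eqref{eq:binom}. For general $B$, sum over its monomials.
\end{proof}

\begin{corollary}\label{co:root}
Let $G\in W$ with $\sigma_0(G)=1$, and let $\lambda\in\C$. Then
$G^\lambda=\sum_{l\geq0}\binom{\lambda}{l}(G-1)^l$ belongs to $W$. Moreover,
$G^\lambda G^\mu=G^{\lambda+\mu}$ and $(G^\lambda)^*=(G^*)^\lambda$. In
particular, $G$ is invertible.
\end{corollary}

\begin{proof}
The series converges $\hbar$-adically. It also converges in norm for small
$r$, because $\|(G-1)^l\|_r\leq\|G-1\|_{2r}^l$ and $\|G-1\|_{2r}\to0$. The two
identities hold modulo every power of $\hbar$.
\end{proof}

Let $X$ be a complex symplectic manifold of dimension $2n$, and set
$\shr=\sho_X[\tau^{-1},\tau]$.

\begin{definition}
A \emph{WKB-algebra} on an open subset of $X$ is a filtered $k$-algebra $\sha$,
equipped with a graded isomorphism $\sigma\colon\gr\sha\to\shr$ and an
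anti-involution $*$, which near each point is isomorphic to $\shw$ in some
Darboux chart. Isomorphisms are required to respect all these structures.
\end{definition}

The next statement is \cite[Lemma 1.4]{P}, which is quoted there from
\cite{PS}. We write $\ad(P)Q=PQP^{-1}$.

\begin{proposition}\label{pr:inner}
Any automorphism $\varphi$ of a WKB-algebra is locally of the form $\ad(P)$
with $P$ unitary, and $P$ is unique up to a factor in $k^*$.
\end{proposition}

\begin{proof}
Uniqueness holds because the center is $k$. For existence, we may work in
$\shw$ near the origin.

(a) \emph{There is $P\in W$ with $P|_{z=0}=1$ and $\varphi(y_a)P=Py_a$ for all
$a$.} As $\varphi$ preserves symbols, $B_a=\tau(y_a-\varphi(y_a))$ lies in $W$.
Using \eqref{eq:comm}, define operators on $W$ by
\[
\nabla_aQ=\tau\bigl(\varphi(y_a)Q-Qy_a\bigr)=\partial_aQ-B_aQ.
\]
They commute, since $[y_a,y_b]\in k$ and
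\[
\hbar^2[\nabla_a,\nabla_b]Q=\varphi([y_a,y_b])Q-Q[y_a,y_b]=0.
\]
Let $E=\sum_az_a\cdot\partial_a$, and let $E^{-1}$ divide each monomial of
positive degree in $z$ by that degree. By Lemma~\ref{le:norm}, the operator
\[
KQ=E^{-1}\sum_az_a\cdot(B_aQ)
\]
has norm at most $r\sum_a\|B_a\|_{2r}$, which is less than $1$ for small $r$.
Hence $P=\sum_{l\geq0}K^l(1)$ belongs to $W$, and $P=1+KP$. In particular,
$P|_{z=0}=1$.

Put $\eta_a=\nabla_aP$. Applying $E$ to $P=1+KP$ gives
$\sum_az_a\cdot\eta_a=0$. Differentiating this with respect to $z_b$ and using
$\nabla_a\eta_b=\nabla_b\eta_a$, we get
\[
(1+E)\eta_b=\sum_az_a\cdot(\partial_a\eta_b-\partial_b\eta_a)
=\sum_az_a\cdot(B_a\eta_b-B_b\eta_a).
\]
Give $z_a$ weight $1$ and $\hbar$ weight $2$, so that both products are
homogeneous. If all the terms of all the $\eta_a$ have weight $\geq d$, then
those on the right have weight $\geq d+1$. The same is then true of $\eta_b$,
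because $1+E$ multiplies each monomial by a positive integer. By induction,
$\eta_b=0$ for all $b$.

(b) \emph{$P$ can be made unitary.} Taking adjoints in (a) gives
$P^*\varphi(y_a)=y_aP^*$. Thus $s=P^*P$ commutes with the $y_a$, and so
$s\in k$. Then $\sigma_0(P)^2=\sigma_0(s)$ is constant, whence
$\sigma_0(P)=\sigma_0(s)=1$. Since $s^*=s$, Corollary~\ref{co:root} shows that
$Ps^{-1/2}$ is unitary. We replace $P$ by this operator.

(c) \emph{$\varphi=\ad(P)$.} On a neighborhood $V$ of the origin, the
automorphism $\ad(P)^{-1}\varphi$ fixes the $z_a$. So
$D=\ad(P)^{-1}\varphi-\id$ is $k$-linear, kills $1$, and commutes with left
multiplication by the $z_a$. Suppose that $D\shw(0)\subset\shw(-m)$ on $V$, as
is the case for $m=0$. Near any point $q$ of its domain, a local section $Q$ of
$\shw(0)|_V$ can be written
\[
Q=c+\sum_a(z_a-q_a)Q_a+\hbar Q',\qquad c\in\C,\quad Q_a,Q'\in\shw(0).
\]
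Hence $\sigma_{-m}(DQ)$ vanishes at $q$. As $q$ is arbitrary,
$D\shw(0)\subset\shw(-m-1)$. By induction, $D=0$.
\end{proof}

\section{WKB-algebroids}\label{se:algebroids}

We state the definition of a WKB-algebroid \cite[Definition 3.3]{P} with its
compatibility conditions written out. We then single out the objects whose
morphisms have a symbol and an adjoint.

\medskip

In a filtered (resp.\ graded) stack, an isomorphism and its inverse are always
meant to have order $\leq0$ (resp.\ degree $0$). This applies in particular to
gluing data and to invertible transformations. For a filtered or graded algebra
$\sha$, we denote by $\sha^+$ the stack generated by one object $\bullet$ with
$\shend(\bullet)=\sha$. As in \cite[\S2]{P}, it is the stack of filtered or
graded right $\sha$-modules which are locally free of rank one.

An \emph{anti-involution} of a filtered or graded stack is a contravariant
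autoequivalence $L\mapsto L^\vee$, semilinear for $\tau\mapsto-\tau$, with
natural isomorphisms $\epsilon_L\colon L\to L^{\vee\vee}$ such that
$\epsilon_L^\vee\epsilon_{L^\vee}=\id$. A functor $\Phi$ of stacks with
anti-involution comes with natural isomorphisms
$\gamma_L\colon\Phi(L^\vee)\to\Phi(L)^\vee$. Functors, and invertible
transformations $\beta\colon(\Phi,\gamma)\Rightarrow(\Phi',\gamma')$, are
subject to the usual conditions
\[
\gamma_L^\vee\,\epsilon_{\Phi L}=\gamma_{L^\vee}\,\Phi(\epsilon_L),
\qquad
\gamma_L=\beta_L^\vee\,\gamma'_L\,\beta_{L^\vee}.
\]
An anti-involution $*$ of $\sha$ induces one of $\sha^+$, with
$\bullet^\vee=\bullet$ and $\epsilon=\id$. On $\shr$ we take $*$ to be
$\tau\mapsto-\tau$.

By a \emph{triplet} we mean a filtered $k$-stack $\stka$, with an
anti-involution and an equivalence $\nu\colon\gr\stka\to\shr^+$ of graded
stacks with anti-involution. An equivalence of triplets is an equivalence
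$\Phi\colon\stka\to\stka'$ of filtered $k$-stacks with anti-involution,
together with an invertible transformation
$\beta\colon\nu'\circ\gr\Phi\Rightarrow\nu$ in the above sense.

Any WKB-algebra $\sha$ gives a triplet $\sha^+$. The canonical algebroid
$\stkw_X$ of \cite[Theorem 9.1]{PS} and \cite[Theorem 3.2]{DP} is glued from
these by means of WKB-algebra isomorphisms and unitary operators. All we use
about it is that \emph{$\stkw_X$ is a triplet on $X$, locally equivalent to
$\shw^+$ in Darboux charts}.

\begin{definition}
A \emph{WKB-algebroid} is a triplet on $X$ which is locally equivalent to
$\stkw_X$. Their equivalence classes form the set $\WKB(X)$, whose base point
is the class of $\stkw_X$.
\end{definition}

A \emph{hermitian form} on an object $L$ is an isomorphism
$h\colon L\to L^\vee$ with $h^\vee\epsilon_L=h$. An isomorphism
$f\colon(L,h)\to(L',h')$ is an \emph{isometry} if $f^\vee h'f=h$. The two
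conditions displayed above ensure that $\gamma_L\Phi(h)$ is a hermitian form on
$\Phi L$, and that $\beta_L$ is an isometry.

\begin{definition}
A \emph{framed object} of a triplet is an object $L$ with a hermitian form $h$
and an isometry $e\colon\nu(L)\to(\bullet,1)$. If $L,L'$ are framed and
$f\colon L\to L'$ is any morphism of order $\leq m$, with class $[f]$ in degree
$m$, we set
\[
f^*=h^{-1}f^\vee h'\colon L'\to L,
\qquad
\sigma_m(f)=e'\,\nu([f])\,e^{-1}\in\sho_X\tau^m.
\]
We call $f$ \emph{unitary} if it has order $0$, $\sigma_0(f)=1$ and
$f^*=f^{-1}$.
\end{definition}

Symbols are multiplicative and $(fg)^*=g^*f^*$. One has $f^{**}=f$ because
$h,h'$ are hermitian, and $\sigma_m(f^*)=\sigma_m(f)^*$ because $e,e'$ are
isometries. An equivalence of triplets sends $(L,h,e)$ to the framed object
$(\Phi L,\gamma_L\Phi(h),e\beta_L)$. It preserves adjoints and symbols, by the
naturality of $\gamma$ and $\beta$.

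\begin{lemma}\label{le:framed}
In a WKB-algebroid, framed objects exist locally, and any two of them are
locally joined by a unitary morphism. The endomorphisms of a framed object form
a WKB-algebra.
\end{lemma}

\begin{proof}
We may work in $\shw^+$, where $(\bullet,1,1)$ is a framed object with
endomorphism algebra $\shw$. Locally, any other one has the form
$(\bullet,h,e)$, with $h=h^*\in\shw(0)$, $e\in\sho^\times$ and
$\sigma_0(h)=e^2$. Let $R$ be the function $e$ regarded as an operator. It is
invertible by Corollary~\ref{co:root}, since its products with $1/e$ have
symbol $1$. The operator $G=(R^*)^{-1}hR^{-1}$ is self-adjoint with symbol $1$,
so $g=G^{1/2}R$ satisfies $g^*g=h$ and $\sigma_0(g)=e$ in $\shw$. This says
that $g\colon(\bullet,h,e)\to(\bullet,1,1)$ is unitary. The last assertion
follows, because conjugation by a unitary morphism preserves orders, symbols
and adjoints.
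\end{proof}

Let $\{U_i\}$ be an open covering. A \emph{table} on it is a family of filtered
$k$-modules $\sha_{ij}$ on $U_{ij}=U_i\cap U_j$, equipped with
\begin{itemize}
\item[(i)] filtered bilinear products $\sha_{ij}\times\sha_{jl}\to\sha_{il}$,
associative and with units;
\item[(ii)] multiplicative graded isomorphisms
$\sigma\colon\gr\sha_{ij}\to\shr$;
\item[(iii)] filtered semilinear maps $*\colon\sha_{ij}\to\sha_{ji}$ which
commute with $\sigma$ and satisfy $f^{**}=f$ and $(fg)^*=g^*f^*$.
\end{itemize}
A table defines a prestack, whose objects over $V$ are the indices $i$ with
$V\subset U_i$, and in which $\shhom(j,i)=\sha_{ij}$. The associated stack
$(\sha_{ij})^+$ is a triplet: one takes $i^\vee=i$, $f^\vee=f^*$,
$\nu(i)=\bullet$ and $\nu([f])=\sigma([f])$, with $\epsilon$ and $\gamma$ the
identity. Each $i$ is framed by $h=e=\id$.

\begin{lemma}\label{le:table}
Let $\stka$ be a triplet in which any two objects are locally isomorphic, and
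let $L_i\in\stka(U_i)$ be framed objects. Then the sheaves
$\sha_{ij}=\shhom(L_j,L_i)$ form a table, and the triplets $(\sha_{ij})^+$ and
$\stka$ are equivalent.
\end{lemma}

\begin{proof}
The axioms of a table have been checked above. The functor $i\mapsto L_i$ is
the identity on the filtered sheaves of morphisms and is locally essentially
surjective. So it induces an equivalence of filtered stacks. Put
$\gamma_i=h_i$ and $\beta_i=e_i$. These are natural by the definition of $*$
and $\sigma$, and the two conditions on $\gamma$ and $\beta$ say precisely that
$h_i$ is hermitian and that $e_i$ is an isometry.
\end{proof}

\begin{remark}
In \cite{P} the compatibility conditions are fixed through the cocycles
$(\varphi_{ij},P_{ijl})$ of \S5 of that paper, which consist of WKB-algebra
isomorphisms and unitary operators. Our conventions describe the same objects.
On a fine enough covering, unitary sections $g_{ij}$ of $\sha_{ij}$ give
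$\varphi_{ij}=\ad(g_{ij})$ and $P_{ijl}=g_{ij}g_{jl}g_{il}^{-1}$. Conversely,
these formulas define a table on the free modules $\sha_{ii}g_{ij}$. Note that
$\nu$ has to respect the anti-involutions. Otherwise one could tensor it with
any line bundle, whose square would be an extra invariant.
\end{remark}

\section{Classification of WKB-algebroids}\label{se:class}

We compare the table of a WKB-algebroid with that of $\stkw_X$, using the
following standard facts (see \cite{Go,BT}). The group $H^2(X;k^*_X)$ is the
direct limit of the \v Cech groups of the open coverings of $X$. The maps in
this system do not depend on the choice of refinement maps, and every class is
represented by an alternating cocycle. Every covering is refined by a
\emph{good} one, that is, one whose non-empty finite intersections are
contractible. Finally, a $k^*_X$-torsor is a locally constant sheaf, and so it
has a section over any contractible open set.

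\medskip

Let $\stka$ be a WKB-algebroid. A \emph{comparison} over an open set $U$
consists of framed objects $L\in\stkw_X(U)$ and $N\in\stka(U)$, and a
WKB-algebra isomorphism $\theta\colon\shend(L)\to\shend(N)$. Locally, any
framed $L$ is part of a comparison: apply to it a local equivalence
$\stkw_X\to\stka$.

Take comparisons $(L_i,N_i,\theta_i)$ on an open covering $\{U_i\}_{i\in I}$,
and set
\[
\shw_{ij}=\shhom(L_j,L_i),\qquad\sha_{ij}=\shhom(N_j,N_i).
\]
Let $\sht_{ij}$ be the sheaf on $U_{ij}$ of morphisms
$t\colon\shw_{ij}\to\sha_{ij}$ which send unitary sections to unitary sections
and satisfy
\[
t(afb)=\theta_i(a)\,t(f)\,\theta_j(b)
\qquad(a\in\shw_{ii},\ b\in\shw_{jj}).
\]

\begin{lemma}\label{le:torsor}
{\rm(i)} The sheaf $\sht_{ij}$ is a $k^*_X$-torsor. Its sections are
isomorphisms of filtered $k$-modules which preserve symbols and are bijective
on unitary sections.

{\rm(ii)} For $t\in\sht_{ij}$ and $t'\in\sht_{jl}$, the rule
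$fg\mapsto t(f)t'(g)$ defines a section of $\sht_{il}$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{le:framed} we may choose, locally, unitary sections
$g\in\shw_{ij}$ and $g'\in\sha_{ij}$. The left linear maps which preserve
unitarity are exactly the maps
\[
t(ag)=\theta_i(a)Pg',\qquad P\in\sha_{ii}\text{ unitary},
\]
and these have the stated properties. Such a map is right linear if and only if
$\theta_i(gbg^{-1})Pg'=Pg'\theta_j(b)$ for all $b$, that is,
\[
\ad(P)=\theta_i\circ\ad(g)\circ\theta_j^{-1}\circ\ad(g')^{-1}.
\]
The right-hand side is an automorphism of the WKB-algebra $\sha_{ii}$. By
Proposition~\ref{pr:inner}, a solution $P$ exists locally and is unique up to
$k^*$.

(ii) Again by Lemma~\ref{le:framed}, composition identifies
$\shw_{ij}\otimes_{\shw_{jj}}\shw_{jl}$ with $\shw_{il}$, and each unitary
section of $\shw_{il}$ is locally a product of unitary sections of $\shw_{ij}$
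and $\shw_{jl}$.
\end{proof}

\begin{theorem}[Polesello]\label{th:main}
For any complex symplectic manifold $X$, the pointed sets $\WKB(X)$ and
$H^2(X;k^*_X)$ are isomorphic.
\end{theorem}

\begin{proof}
(a) \emph{The class of $\stka$.} Take comparisons on a good covering and choose
sections $t_{ij}\in\sht_{ij}(U_{ij})$. By Lemma~\ref{le:torsor}, there are
unique $c_{ijl}\in k^*_X(U_{ijl})$ such that
\begin{equation}\label{eq:cocycle}
t_{ij}(f)\,t_{jl}(g)=c_{ijl}\,t_{il}(fg)
\qquad(f\in\shw_{ij},\ g\in\shw_{jl}).
\end{equation}
Associativity gives $c_{ijl}c_{ilm}=c_{jlm}c_{ijm}$, so $c$ is a 2-cocycle.

Its class $[c]\in H^2(X;k^*_X)$ does not depend on the choices. Replacing
$t_{ij}$ by $b_{ij}t_{ij}$ multiplies $c$ by the coboundary of $b$, and
refining the covering restricts $c$. Two families of comparisons may therefore
be assumed to live on the same good covering. Together they form a single
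family, indexed by $I\sqcup I$. A cocycle for it restricts to cocycles for the
two given families along the two refinement maps $I\to I\sqcup I$, so their
classes agree.

An equivalence $\stka\to\stka'$ transports the comparisons and the $t_{ij}$
without changing $c$. For $\stka=\stkw_X$ we may take $N_i=L_i$ and
$\theta_i$, $t_{ij}$ the identity, so that $c=1$. Thus $\stka\mapsto[c]$ is a
map of pointed sets $\WKB(X)\to H^2(X;k^*_X)$.

(b) \emph{Injectivity.} Let $\stka$ and $\stka'$ have the same class. Choose
comparisons for both with the same objects $L_i$. After refining the covering
and rescaling the $t_{ij}$, we may assume that $c=c'$. The isomorphisms
\[
T_{ij}=t'_{ij}\circ t_{ij}^{-1}\colon\sha_{ij}\to\sha'_{ij}
\]
preserve orders, symbols and unitarity by Lemma~\ref{le:torsor}, and products
by \eqref{eq:cocycle}. They also preserve adjoints. Indeed,
\eqref{eq:cocycle} gives $t_{ii}(1)=c_{iii}=t'_{ii}(1)$, so that
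$T_{ii}=\theta'_i\theta_i^{-1}$ commutes with $*$. For unitary
$g\in\sha_{ij}$ we have $T_{ji}(g^*)=T_{ij}(g)^{-1}=T_{ij}(g)^*$, and locally
$\sha_{ij}=\sha_{ii}g$. Hence the two tables are isomorphic, and $\stka$ is
equivalent to $\stka'$ by Lemma~\ref{le:table}.

(c) \emph{Surjectivity.} Represent a given class by an alternating cocycle $c$
on a good covering, so fine that there are framed objects
$L_i\in\stkw_X(U_i)$. In the table $(\shw_{ij})$, keep the filtrations, symbols
and adjoints, and replace the product by
\begin{equation}\label{eq:twist}
f\circ_cg=c_{ijl}\,fg\qquad(f\in\shw_{ij},\ g\in\shw_{jl}).
\end{equation}
The result is again a table. The new product is associative because $c$ is a
cocycle, and it agrees with the old one whenever two of the indices coincide.
Symbols remain multiplicative because $\sigma_0(c_{ijl})=1$. Adjoints reverse
products because $c_{ijl}^*=c_{ijl}^{-1}=c_{lji}$.

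Let $\stkw_X^c$ be the associated triplet. The algebras $\shw_{ii}$ and the
unitary sections of the $\shw_{ij}$ are unchanged. In particular, any two
objects of $\stkw_X^c$ are locally isomorphic. Lemma~\ref{le:table}, applied on
$U_i$ to a single object, gives
\[
\stkw_X^c|_{U_i}\approx\shw_{ii}^+\approx\stkw_X|_{U_i}.
\]
So $\stkw_X^c$ is a WKB-algebroid. For the comparisons $(L_i,i,\id)$ and the
sections $t_{ij}=\id$, formula \eqref{eq:cocycle} becomes \eqref{eq:twist}.
Hence the class of $\stkw_X^c$ is $[c]$.
\end{proof}

\begin{corollary}
Every WKB-algebroid is equivalent to some $\stkw_X^c$, and the rule
$[\stkw_X^c]\,[\stkw_X^{c'}]=[\stkw_X^{cc'}]$ makes $\WKB(X)$ an abelian group.
\end{corollary}

\begin{remark}
The same proof applies to formal WKB operators, for which
Lemma~\ref{le:norm} is not needed. Indeed, in Proposition~\ref{pr:inner} one
has $B_a^*=-B_a$, and hence $\sigma_0(B_a)=0$. So the geometric series, like
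the binomial one, converges $\hbar$-adically on a fixed polydisc.
\end{remark}

\end{document}
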